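\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}
\newcommand{\im}{{\rm i}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cR}{{\cal R}}
\renewcommand{\Re}{{\rm Re}\,}
\renewcommand{\Im}{{\rm Im}\,}

\begin{document}

\begin{center}
{\large\bf Mode Stability And Its Limits For Charged And Massive Scalars\\
On Five-Dimensional Supergravity Black Holes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Cveti\v c, Pope, Whiting and Zhang showed that a neutral massless scalar has
no exponentially growing modes on the non-extremal rotating black holes of
five-dimensional STU supergravity. We extend this result to real frequencies,
to extremal black holes, and to charged and massive scalars. We prove mode
stability in the closed upper half-plane for a class of scalars that includes
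all Kaluza-Klein modes on the D1-D5-P and M2-M2-M2 lifts, and scalars of any
charge and mass in minimal supergravity. We also find where stability ends.
For scalars carrying all three charges we obtain an explicit necessary and
sufficient condition for a superradiant sector to contain growing modes. It
implies that a non-extremal STU black hole is mode stable against all scalars
of BPS mass if and only if two of its three boost parameters coincide.
\end{abstract}

\tableofcontents

\section{Introduction}

Superradiance makes the stability of rotating or charged black holes a
delicate question, because the conserved energy of a wave need not be
positive. For the Kerr black hole, Whiting \cite{whiting} used an integral
transformation to exclude exponentially growing modes. Modes of real
frequency, which must also be excluded before decay can be proved, were dealt
with in \cite{shlap,ampw}, and the extremal case in \cite{rita}.

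In five dimensions, Cveti\v c, Pope, Whiting and Zhang \cite{cpwz} excluded
growing modes of a neutral massless scalar on the non-extremal Myers-Perry
black hole and on its 3-charge generalisation in STU supergravity
\cite{cvetyoum}. Real frequencies were not covered, and their absence on
Myers-Perry was taken as a hypothesis in the work of Peters on Price's law
\cite{peters}. Giorgi and Grassi \cite{gg} have since excluded real-frequency
massless modes for the non-extremal Myers-Perry black hole.

A mass raises a further danger, since it can trap superradiant waves. Cardoso,
Dias and Myers \cite{cdm} searched for this effect for Kaluza-Klein modes on
the D1-D5-P black string, by examining effective potentials over a range of
parameters, and found no instability. Massive quasinormal modes of the
Myers-Perry black hole were studied in \cite{massiveMP}. In four dimensions,
Mai, Yang and L\"u \cite{myl} found that extremal STU black holes with unequal
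charges are unstable to suitable charged scalars.

Here we study the general five-dimensional STU black hole and a six-parameter
family of scalar equations, with three charges and three mass parameters. We
shall establish the following results, whose precise forms are given at the
ends of the corresponding derivations.
\begin{enumerate}
\item No scalar in the family has a radiating mode of real frequency, whether
or not the black hole is extremal. In the non-extremal case the reflection
probability obeys an explicit thermal bound (section 3).
\item In a superradiant sector of a non-extremal black hole, growing modes
exist if and only if an explicit inequality holds (section 4).
\item Under a simple algebraic condition on the scalar there are no modes at
all with $\Im\omega\ge0$, on non-extremal or extremal black holes (section 5).
This contains the result of \cite{cpwz} and the asymptotically flat result of
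\cite{gg}, and proves the stability suggested in \cite{cdm}.
\item A non-extremal black hole is mode stable against all scalars of BPS mass
exactly when two of its boost parameters coincide (section 5.4).
\end{enumerate}
We use no integral transformation. Instead we continue the radial function
past both horizons and follow the sign of its flux.

\section{Scalar Wave Equation in the STU Black Hole Background}

\subsection{Five-dimensional STU black holes}

The solution \cite{cvetyoum,chcvlupo} has a mass parameter $M>0$, rotation
parameters $a,b$, and real boost parameters $\delta_i$. Write
$s_i=\sinh\delta_i$, $c_i=\cosh\delta_i$, $\Pi_c=c_1c_2c_3$,
$\Pi_s=s_1s_2s_3$, and let $(i,j,k)$ denote a permutation of $(1,2,3)$. With
$x=r^2$, define
\begin{gather}
z=x+a^2\cos^2\theta+b^2\sin^2\theta\,,\qquad h_i=z+2Ms_i^2\,,\qquad
Z=(h_1h_2h_3)^{1/3}\,,\nonumber\\
D=(x+a^2)(x+b^2)-2Mx=(x-x_+)(x-x_-)\,,\\
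\nu_1=a\sin^2\theta\,d\phi+b\cos^2\theta\,d\psi\,,\qquad
\nu_2=b\sin^2\theta\,d\phi+a\cos^2\theta\,d\psi\,.\nonumber
\end{gather}
The metric, gauge fields and moduli are
\begin{gather}
ds^2=Z\Big[-\frac{z(z-2M)}{Z^3}(dt+{\cal A})^2+\frac{dx^2}{4D}+d\Omega_3^2
+\frac{\nu_1^2}{z-2M}-\frac{\nu_2^2}{z}\Big]\,,\label{metric}\\
{\cal A}=\frac{2M\Pi_c}{z-2M}\,\nu_1-\frac{2M\Pi_s}{z}\,\nu_2\,,\nonumber\\
A^i=\frac{2M}{h_i}\big(-s_ic_i\,dt+s_ic_jc_k\,\nu_1-c_is_js_k\,\nu_2\big)\,,
\qquad X_i=\frac{Z}{h_i}\,,\nonumber
\end{gather}
where $d\Omega_3^2=d\theta^2+\sin^2\theta\,d\phi^2+\cos^2\theta\,d\psi^2$.

The black hole is non-extremal if $2M>(|a|+|b|)^2$. It is extremal if equality
holds, and we then require $ab\ne0$, so that the horizon has non-zero area. We
put $r_+=\sqrt{x_+}>0$ and $r_-=ab/r_+$. Thus $x_-=r_-^2$ and $|r_-|\le r_+$.

\subsection{Charged massive scalar wave equation}

We consider
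\begin{equation}
\Big[\big(\nabla-\im\textstyle\sum_ie_iA^i\big)^2-\cM^2\Big]\Psi=0\,,\qquad
\cM^2=\displaystyle\sum_i\Big(e_i^2X_i^2+\frac{\lambda_i}{X_i}\Big)\,.
\label{wave}
\end{equation}
The constants $e_i$ and $\lambda_i$ are real and of either sign. We assume
only that $\cM^2\ge0$ for $z>0$. The mass at infinity, $\mu\ge0$, is given by
$\mu^2=\sum_i(e_i^2+\lambda_i)$. Examples are listed in section 5.4.

Take $\Psi=e^{-\im\omega t}R(x)Y$, where $Y$ is a smooth function on $S^3$
proportional to $e^{\im m\phi+\im n\psi}$, and put $k^2=\omega^2-\mu^2$. As we
show in the appendix, eqn (\ref{wave}) separates into
\begin{gather}
-\Delta_{S^3}Y-k^2(a^2\cos^2\theta+b^2\sin^2\theta)\,Y=\Lambda Y\,,
\label{ang}\\
4(DR')'+\Big[\frac{E(x)}{D}+k^2x+\cC(\omega)-\Lambda\Big]R=0\,.\label{rad}
\end{gather}
(Special cases appear in \cite{cvlar,cdm,wu}.) Here
\begin{align}
E(x)&=xp^2+2ab\,pq+(x_++x_--x)\,q^2\,,\\
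p&=p_0-am-bn\,,\qquad p_0=2M\Big(\Pi_c\,\omega-\sum_ie_is_ic_jc_k\Big)\,,
\nonumber\\
q&=q_0-bm-an\,,\qquad q_0=2M\Big(\Pi_s\,\omega-\sum_ie_ic_is_js_k\Big)\,,
\nonumber\\
\cC(\omega)&=2M\Big[\omega^2+\sum_i\Big((\omega^2-|e|^2+2e_i^2-\lambda_i)s_i^2
-2\omega e_is_ic_i\Big)\Big]\,,\label{Cdef}
\end{align}
with $|e|^2=\sum_ie_i^2$. We shall also use the equivalent expressions
\begin{gather}
\frac ED=(p,q)\,K^{-1}\binom pq\,,\qquad
K=\begin{pmatrix}x+a^2+b^2-2M&ab\\ ab&-x\end{pmatrix},\qquad\det K=-D\,,
\label{Kdef}\\
k^2z+\cC(\omega)=\frac{Z^3(\omega-\varphi)^2}{z(z-2M)}-\frac{p_0^2}{z-2M}
+\frac{q_0^2}{z}-Z\cM^2\,,\label{ident}
\end{gather}
where $\varphi=\sum_i2Me_is_ic_i/h_i$. Setting $\omega=0$ and letting
$z\to\infty$ in eqn (\ref{ident}) shows that
\begin{equation}
\mu=0\quad\Longrightarrow\quad\cC(0)=-\lim_{z\to\infty}Z\cM^2\le0\,.
\label{massless}
\end{equation}

\subsection{Behaviour of the modes}

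Define $W_\pm=r_\pm p+r_\mp q$. Then $E(x_\pm)=W_\pm^2$, and
$E=W_+^2+(x-x_+)(p^2-q^2)$. We write
\begin{equation}
W_+=\varrho\,(\omega-\omega_c)\,,\qquad\varrho=2M(r_+\Pi_c+r_-\Pi_s)>0\,,
\end{equation}
which defines the superradiant threshold $\omega_c$. The Hawking temperature
is $T=(x_+-x_-)/(2\pi\varrho)$. At $\omega=\omega_c$ we have $p=-r_-q/r_+$,
and so
\begin{equation}
\frac ED=-\frac{q^2-p^2}{x-x_-}\,,\qquad q^2-p^2\ge0\,.\label{Ethr}
\end{equation}
This expression vanishes identically in the extremal case.

Let $\Im\omega\ge0$. On a non-extremal black hole, a solution is
\emph{ingoing} if it is a multiple of
\begin{equation}
(x-x_+)^{-\im\gamma}f(x)\,,\qquad
\gamma=\frac{W_+}{2(x_+-x_-)}=\frac{\omega-\omega_c}{4\pi T}\,,\label{ingoing}
\end{equation}
with $f$ analytic and $f(x_+)=1$. On an extremal black hole the condition is
\begin{equation}
R\sim(x-x_+)^{-\im(p^2-q^2)/(4W_+)}\exp\frac{\im W_+}{2(x-x_+)}\label{inext}
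\end{equation}
for $\omega\ne\omega_c$, and boundedness at $x_+$ for $\omega=\omega_c$.

A solution is \emph{outgoing} if
\begin{equation}
R\sim x^{-3/4}e^{\im k\sqrt x}\qquad\hbox{as}\quad x\to\infty\,,
\label{outgoing}
\end{equation}
up to a constant factor. We take $\Im k>0$ for $\Im\omega>0$, and define $k$
on the real axis by continuity. For $k=0$ we require $R=o(x^{-1/2})$. A
\emph{mode} is a non-zero separated solution that is both ingoing and
outgoing. It is \emph{growing} if $\Im\omega>0$, and \emph{radiating} if
$\omega$ is real with $\omega^2>\mu^2$.

We shall use the following standard facts \cite{olver}. These special
solutions are holomorphic in $\omega$ for $\Im\omega>0$. The solution
(\ref{ingoing}) is continuous in the parameters for $\Im\omega\ge0$ and
$x_+>x_-$, and the solution (\ref{outgoing}) is so for $k\ne0$. The forms
(\ref{inext}) and (\ref{outgoing}), and their derivatives, remain valid in the
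closure of the sector where the exponential decays.

At large $r$, the function $u=\sqrt{D/x}\,R$ satisfies
\begin{equation}
(r\partial_r)^2u=\big[\nu^2-k^2r^2+O(r^{-2})\big]u\,,\qquad
\nu^2=1+\Lambda-\cC(\omega)-k^2(x_++x_-)\,,\label{bessel}
\end{equation}
where the remainder is uniform for bounded values of the parameters.

Complex conjugation sends $(\omega,m,n,e_i)$ to $(-\bar\omega,-m,-n,-e_i)$ and
reverses the sign of $\omega_c$. We may therefore assume $\omega_c\ge0$, or
alternatively $\Re\omega\ge0$, whenever it is convenient.

\subsection{Eliminating the angular equation}

The eigenvalue $\Lambda$ is a complicated function of $\omega$, but for
non-existence proofs it can be removed. Given a mode, normalise
$\int|Y|^2=1$ and define
\begin{equation}
L=\int|\nabla Y|^2\,,\qquad\cos^2\theta_0=\int\cos^2\theta\,|Y|^2\,,\qquad
\beta=a^2\cos^2\theta_0+b^2\sin^2\theta_0\,.
\end{equation}
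Eqn (\ref{ang}) gives $\Lambda=L-k^2\beta$. With $\ell=|m|+|n|$, the spectrum
of $\Delta_{S^3}$ and Jensen's inequality give, respectively,
\begin{equation}
L\ge\ell(\ell+2)\,,\qquad
L\ge L_0\equiv\frac{m^2}{\sin^2\theta_0}+\frac{n^2}{\cos^2\theta_0}\,.
\label{Lbounds}
\end{equation}
Hence $R$ solves the \emph{reduced equation}
\begin{equation}
4(DR')'+U(x,\omega)R=0\,,\qquad U=\frac ED+k^2(x+\beta)+\cC(\omega)-L\,.
\label{red}
\end{equation}
From now on we regard $\theta_0\in(0,\pi/2)$ and $L\ge L_0$ in this equation
as fixed real numbers. Then $U$ is a quadratic polynomial in $\omega$ with
real coefficients.

Let $P=-\omega\,dt+m\,d\phi+n\,d\psi-\sum_ie_iA^i$. By the appendix,
\begin{equation}
U=-Z\big[g^{\mu\nu}P_\mu P_\nu+\cM^2\big]_{\theta=\theta_0}-(L-L_0)\,.
\end{equation}
The coefficient of $\omega^2$ is
\begin{equation}
F=-Zg^{tt}=\frac{\varrho^2+4M^2(\Pi_c^2-\Pi_s^2)(x-x_+)}{D}+x+\beta
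+2M\Big(1+\sum_is_i^2\Big)\,,
\end{equation}
which is positive for $x>x_+$. Thus $dt$ is timelike, and $P$ has non-negative
norm at the value of $\omega$ for which it is orthogonal to $dt$. Completing
the square therefore gives
\begin{equation}
U=F\,(\omega-\varpi)^2-\cP\,,\qquad\cP\ge0\,.\label{square}
\end{equation}
The functions $\varpi$ and $\cP/F$ are rational and regular on
$[x_+,\infty)$. Since $DU=W_+^2$ at $x_+$, we have $\varpi(x_+)=\omega_c$ and
$(\cP/F)(x_+)=0$. Also $\varpi\to0$ at infinity.

A growing mode decays at both ends, so that
\begin{equation}
\int_{x_+}^\infty\big(4D|R'|^2-U(x,\omega)|R|^2\big)\,dx=0\,.\label{energy}
\end{equation}
The imaginary and real parts of this identity give
\begin{equation}
\int_{x_+}^\infty F\,(\Re\omega-\varpi)\,|R|^2\,dx=0\,,\qquad
|\omega|\le\sup|\varpi|\,.\label{apriori}
\end{equation}
Now hold $R$ fixed in eqn (\ref{energy}) and let $\omega$ vary. The left-hand
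side is a real quadratic with negative leading coefficient and a non-real
zero, so it is negative on the real axis. In particular,
\begin{equation}
U(x,\omega_c)\le0\ \hbox{ for all }x>x_+\quad\Longrightarrow\quad
\hbox{there are no growing modes.}\label{trivial}
\end{equation}

\section{Modes with Real Frequency}

\subsection{Continuing the flux past the horizons}

For real $\omega$ the constant $\Lambda$ is real. Its value will play no role
in this section. The only finite singular points of eqn (\ref{rad}) are
$x_\pm$, so any solution continues through the upper half of the $x$-plane to
the rest of the real axis. The flux
\begin{equation}
J=2D\,\Im(\bar RR')
\end{equation}
is constant on each of the intervals $x>x_+$, $x_-<x<x_+$ and $x<x_-$. We
denote its values there by $J_1$, $J_2$ and $J_3$.

Suppose first that the black hole is non-extremal and $\omega\ne\omega_c$.
Near $x_+$, write $R=A\,(x-x_+)^{-\im\gamma}f+B\,(x-x_+)^{\im\gamma}\bar f$,
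where $\bar f$ has the conjugate Taylor coefficients. Passing above $x_+$
multiplies $A$ by $e^{\pi\gamma}$ and $B$ by $e^{-\pi\gamma}$. Therefore
\begin{equation}
J_1=W_+\big(|B|^2-|A|^2\big)\,,\qquad
J_2=W_+\big(e^{-2\pi\gamma}|B|^2-e^{2\pi\gamma}|A|^2\big)\,.\label{outer}
\end{equation}

At $x_-$ the exponents are $\mp\im\gamma_-$, with
$\gamma_-=|W_-|/[2(x_+-x_-)]$. If $\gamma_->0$, let $\tilde A$ and $\tilde B$
be the corresponding amplitudes. Since $D'(x_-)<0$, we find
\begin{equation}
J_2=|W_-|\big(|\tilde A|^2-|\tilde B|^2\big)\,,\qquad
J_3=|W_-|\big(e^{2\pi\gamma_-}|\tilde A|^2-e^{-2\pi\gamma_-}|\tilde B|^2\big)\,.
\end{equation}
If $\gamma_-=0$, then $R\approx\tilde A+\tilde B\log(x-x_-)$. Passing above
$x_-$ sends $\tilde A$ to $\tilde A+\im\pi\tilde B$, and so
$J_3=J_2+2\pi(x_+-x_-)|\tilde B|^2$. In both cases,
\begin{equation}
J_2\le e^{2\pi\gamma_-}J_3\,.\label{inner}
\end{equation}

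Now let $R$ be a non-zero ingoing solution with $\omega<\omega_c$. Then $B=0$
and $W_+<0$. Eqn (\ref{outer}) gives $J_1>0$ and $J_2>0$, and eqn
(\ref{inner}) gives $J_3>0$.

In the extremal case, when $W_+<0$ the exponential in eqn (\ref{inext}) decays
for $0<\arg(x-x_+)<\pi$. That form therefore holds on both sides of $x_+$. On
each side $|R|$ tends to a non-zero constant and $J\to-W_+|R|^2$. So for every
black hole we have
\begin{equation}
R\ \hbox{ingoing and}\ \omega<\omega_c\quad\Longrightarrow\quad
J_1>0\ \hbox{ and }\ J_3>0\,.\label{key}
\end{equation}
An ingoing solution has $J_1<0$ if $\omega>\omega_c$, and $J_1=0$ if
$\omega=\omega_c$.

\subsection{Absence of radiating modes}

Let $\omega>\mu$, so that $k>0$, and let $R\ne0$ be outgoing. Then $J_1>0$, so
$R$ cannot be ingoing if $\omega\ge\omega_c$. Moreover the form
(\ref{outgoing}) holds for $0\le\arg x\le\pi$, so $R$ decays like
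$e^{-k\sqrt{|x|}}$ on the negative axis. Hence $J_3=0$, and by (\ref{key}) $R$
cannot be ingoing if $\omega<\omega_c$ either.

In the non-extremal case we get more. Eqn (\ref{inner}) gives $J_2\le0$.
Together with $J_1>0$ and eqn (\ref{outer}), this places $|A/B|^2$ between $1$
and $e^{-4\pi\gamma}$. The ingoing solution is proportional to
$\bar AR-B\bar R$, so $\cR=|A/B|^2$ is the reflection probability for a wave
sent in from infinity. We have therefore shown the following.

\medskip\noindent
{\bf Result 1.} {\it On every STU black hole, extremal or not, eqn
(\ref{wave}) has no radiating modes. If the black hole is non-extremal and
$\omega>\mu$, then}
\begin{equation}
1<\cR\le e^{(\omega_c-\omega)/T}\ \ (\omega<\omega_c)\,,\qquad
e^{(\omega_c-\omega)/T}\le\cR<1\ \ (\omega>\omega_c)\,.
\end{equation}

A real mode with $\omega^2\le\mu^2$ has $J_1=0$, and hence $\omega=\omega_c$.
The boundary terms $D\bar RR'$ then vanish at both ends, and eqn
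(\ref{energy}) holds. If $U(x,\omega_c)\le0$, this forces $R$ to be constant,
and therefore zero. Thus
\begin{equation}
U(x,\omega_c)\le0\ \hbox{ for all }x>x_+\quad\Longrightarrow\quad
\hbox{there are no real modes.}\label{noreal}
\end{equation}

\section{Growing Modes in Superradiant Sectors}

In this section the black hole is non-extremal. We call the sector $(m,n)$
\emph{superradiant} if $|\omega_c|>\mu$, and we take $\omega_c>\mu$.

\subsection{Absence of growing modes}

We shall show that the reduced equation has no growing modes if
\begin{equation}
\cC(\mu)\le1+L\,.\label{subcrit}
\end{equation}
Consider the family
\begin{equation}
U_s=\frac ED+(\omega^2-\mu_s^2)(x+\beta)+\cC(\omega)-L_s\,,\qquad0\le s\le1\,,
\end{equation}
in which the polynomials $E$ and $\cC$ are held fixed. For $s\le\frac12$ we
keep $\mu_s=\mu$ and increase $L_s$ linearly from $L$ to a value $L_1>L$ with
$L_1\ge\max_{[\mu,\omega_c]}\cC$. For $s\ge\frac12$ we keep $L_s=L_1$ and
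increase $\mu_s$ linearly to $\omega_c$.

This deformation leaves $F$ and $\varpi$ unchanged and increases $\cP$. So
eqn (\ref{apriori}) and section 3 apply throughout. For $s>0$ we have
$1+L_s-\cC(\mu_s)>0$. At $s=1$, eqn (\ref{Ethr}) gives $U_1(x,\omega_c)\le0$.

Let $I$ be the set of $s$ for which there is a growing mode. By
(\ref{trivial}), $1\notin I$. Growing modes are the zeros of the Wronskian of
the ingoing and outgoing solutions. This is holomorphic in $\omega$ and
continuous in $s$, and it is not identically zero, by (\ref{apriori}).
Hurwitz's theorem shows that $I$ is open in $[0,1]$. It therefore suffices to
show that $I\cap(0,1]$ is closed in $(0,1]$, for then it is empty, and
openness excludes $s=0$ as well.

Take growing modes $(s_j,\omega_j,R_j)$ with $s_j\to s>0$, normalised as in
eqn (\ref{ingoing}). By (\ref{apriori}) we may assume $\omega_j\to\omega_0$.
The $R_j$ then converge locally uniformly to the ingoing solution $R_0$. If
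$\Im\omega_0>0$ then $s\in I$. We suppose that $\omega_0$ is real and derive a
contradiction in three steps.

First, $0\le\omega_0\le\omega_c$. Otherwise $\omega_0-\varpi$ has one and the
same strict sign near $x_+$ and near infinity. In the first identity of
(\ref{apriori}), the contribution from a neighbourhood of $x_+$ diverges as
$j\to\infty$, because $|R_0|\to1$ there and $F$ has a pole. The contribution
from a neighbourhood of infinity has the same sign, and the rest is bounded.
This is impossible.

Second, $R_0$ is outgoing. This follows by continuity unless
$\omega_0=\mu_s$, that is, unless $k_j\to0$. In that case, consider eqn
(\ref{bessel}) on the ray $\arg r=\frac\pi2-\arg k_j$. There $-k_j^2r^2>0$,
and $u_j\to0$ at infinity. We have
$\nu_j^2\to\nu_0^2=1+L_s-\cC(\mu_s)>0$. So the bracket in eqn (\ref{bessel})
has positive real part for $|r|\ge r_0$, with $r_0$ independent of $j$ when
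$j$ is large. It follows that $|u_j|^2$ is convex in $\log|r|$, and hence
non-increasing. Passing to a subsequence, we conclude that $u_0$ is bounded
along a limiting ray. For $k=0$ infinity is a regular singular point, with
$u\sim r^{\pm\nu_0}$. Hence $u_0=O(r^{-\nu_0})$, and $R_0=o(x^{-1/2})$.

Third, $R_0$ is now a real mode. By section 3.2 it is not radiating, so
$\omega_0=\omega_c\le\mu_s$. This forces $s=1$, which is excluded by
(\ref{noreal}).

Thus (\ref{subcrit}) rules out growing modes. By (\ref{Lbounds}), it holds for
every angular function in the sector if $\cC(\mu)\le(\ell+1)^2$.

\subsection{Existence of growing modes}

Suppose instead that $\sigma^2\equiv\cC(\mu)-(\ell+1)^2>0$, and take
$\sigma>0$. Then $\mu>0$ by (\ref{massless}). We look for modes with small
$\kappa=-\im k$, so that $\omega=\sqrt{\mu^2-\kappa^2}$.

At $\kappa=0$ the lowest eigenvalue of eqn (\ref{ang}) in the sector is
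$\ell(\ell+2)$, and it is simple. It therefore continues holomorphically in
$\kappa^2$ \cite{kato}. With this choice of $\Lambda$ we have
$\nu=\im\sigma+O(\kappa^2)$ in eqn (\ref{bessel}).

At $\kappa=0$ the ingoing solution behaves as
\begin{equation}
u=c_+r^{\im\sigma}+c_-r^{-\im\sigma}+O(r^{-2})\,,\qquad0\le\arg r\le\pi/2\,.
\end{equation}
Evaluating the flux on the positive and negative $x$-axes gives
\begin{equation}
J_1=\sigma\big(|c_+|^2-|c_-|^2\big)\,,\qquad
J_3=\sigma\big(e^{\pi\sigma}|c_-|^2-e^{-\pi\sigma}|c_+|^2\big)\,.
\end{equation}
Since $\mu<\omega_c$, both are positive by (\ref{key}). Hence
\begin{equation}
1<|c_+/c_-|<e^{\pi\sigma}\,.\label{ratio}
\end{equation}

Now let $\kappa\to0$ in a closed subsector of $|\arg\kappa|<\pi/2$. We compare
the ingoing and outgoing solutions at $r_1=|\kappa|^{-1/2}$.

On $r_0\le r\le r_1$, the bracket in eqn (\ref{bessel}) differs from its value
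at $\kappa=0$ by $O(\kappa^2r^2)$. The integral of this against $dr/r$ is
$O(|\kappa|)$, and all solutions at $\kappa=0$ are bounded together with
$r\partial_ru$. By Gr\"onwall's inequality the ingoing solution equals
$c_+r^{\im\sigma}+c_-r^{-\im\sigma}+o(1)$ at $r_1$.

On $r\ge r_1$ we treat the $O(r^{-2})$ term as a perturbation of Bessel's
equation. Its integral against $dr/r$ is again $O(|\kappa|)$. Put
$w=(1+|\kappa r|)^{-1/2}$. The functions $|K_\nu(\kappa r)|$ and
$|I_\nu(\kappa r)|$ are bounded there by fixed multiples of
$w\,e^{-r\,\Re\kappa}$ and $w\,e^{r\,\Re\kappa}$. So Volterra iteration gives
an outgoing solution, holomorphic in $\kappa$, that equals
$K_\nu(\kappa r)+o(1)$ at $r_1$.

Both estimates also hold for $r\partial_ru$. Since $\kappa r_1\to0$, the
small-argument form of $K_\nu$ shows that the Wronskian is
\begin{equation}
\im\sigma\Big[c_-\Gamma(-\im\sigma)(\kappa/2)^{\im\sigma}
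-c_+\Gamma(\im\sigma)(\kappa/2)^{-\im\sigma}\Big]+o(1)\,.
\end{equation}
The leading term has simple zeros at $\kappa_j=\kappa_0e^{-\pi j/\sigma}$,
where
\begin{equation}
\arg\kappa_0=-\frac1{2\sigma}\log\Big|\frac{c_+}{c_-}\Big|
\in\Big(-\frac\pi2,0\Big)
\end{equation}
by (\ref{ratio}). Rouch\'e's theorem, applied in the variable $\log\kappa$,
gives a true zero at $\kappa_j(1+o(1))$ for every large $j$. At these zeros
$\Im k>0$ and $\Im\omega>0$. Combining this with section 4.1, we obtain the
following criterion.

\medskip\noindent
{\bf Result 2.} {\it On a non-extremal STU black hole, a superradiant sector
$(m,n)$ of eqn (\ref{wave}) contains a growing mode if and only if
\begin{equation}
\cC(\mu\,{\rm sgn}\,\omega_c)>(|m|+|n|+1)^2\,.\label{criterion}
\end{equation}
It then contains infinitely many, accumulating at
$\omega=\mu\,{\rm sgn}\,\omega_c$.}

\section{Mode Stability for Scalars with at Most Two Charges}

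We now assume that there is an index $j$ such that
\begin{equation}
e_j=0\qquad\hbox{and}\qquad\sum_i\lambda_i\,(s_i^2-s_j^2)\ge0\,.\label{hyp}
\end{equation}
We label the charges so that $j=1$.

\subsection{An inequality behind the inner horizon}

Let $\omega$ be real, and suppose for the moment that $(a,b)\ne(0,0)$. The
function $h_1(x,\theta_0)$ vanishes at $x_*=-\beta-2Ms_1^2$, and
$x_*<0\le x_-$. We claim that $U(x_*,\omega)\le0$.

Since $e_1=0$, we have $p_0=2Mc_1\alpha$ and $q_0=2Ms_1\varepsilon$, with
\begin{equation}
\alpha=c_2c_3\omega-e_2s_2c_3-e_3c_2s_3\,,\qquad
\varepsilon=s_2s_3\omega-e_2c_2s_3-e_3s_2c_3\,.
\end{equation}
Evaluating eqn (\ref{ident}) at $h_1=0$ gives
\begin{equation}
k^2(x_*+\beta)+\cC(\omega)=2M(\alpha^2-\varepsilon^2)
-2M\sum_i\lambda_i(s_i^2-s_1^2)\,.
\end{equation}
This follows directly for generic boosts, and for all boosts by continuity.

In Minkowski space $\mathbb R^{1,3}$, with signature $(-+++)$, consider the
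vectors
\begin{align}
f_1&=(\sqrt{2M}\,c_1,\ 0,\ a\sin\theta_0,\ b\cos\theta_0)\,,\nonumber\\
f_2&=(0,\ \sqrt{2M}\,s_1,\ b\sin\theta_0,\ a\cos\theta_0)\,,\\
v&=(\sqrt{2M}\,\alpha,\ -\sqrt{2M}\,\varepsilon,\ m/\sin\theta_0,\
n/\cos\theta_0)\,.\nonumber
\end{align}
The Gram matrix of $f_1,f_2$ is exactly $K(x_*)$, and
\begin{equation}
v\cdot f_1=-p\,,\qquad v\cdot f_2=-q\,,\qquad
v^2=L_0-2M(\alpha^2-\varepsilon^2)\,.
\end{equation}
By eqn (\ref{Kdef}), $E/D$ at $x_*$ is the norm $v_\parallel^2$ of the
projection of $v$ on the plane of $f_1$ and $f_2$. This plane is Lorentzian,
because $\det K(x_*)=-D(x_*)<0$. Its orthogonal complement is therefore
spacelike. Using (\ref{hyp}) and $L\ge L_0$, we find
\begin{equation}
U(x_*,\omega)\le v_\parallel^2-v^2=-v_\perp^2\le0\,.\label{anchor}
\end{equation}

\subsection{Non-extremal black holes}

We draw two consequences from (\ref{anchor}), taking $\omega_c\ge0$.

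First, at $\omega=\omega_c$, eqn (\ref{Ethr}) gives
\begin{equation}
U=k^2(x-x_*)+U_*-\frac{q^2-p^2}{x-x_-}\,,\qquad
U_*=k^2(x_*+\beta)+\cC(\omega_c)-L\,.
\end{equation}
The pole term is non-negative at $x_*$, so (\ref{anchor}) implies $U_*\le0$.
Consequently
\begin{equation}
\omega_c\le\mu\quad\Longrightarrow\quad U(x,\omega_c)\le0\ \hbox{ for all }
x>x_+\,.\label{case1}
\end{equation}

Second, suppose that $\omega_c>\mu>0$. Then $DU(x,\mu)$ is a polynomial in $x$
of degree at most two, and the coefficient of $x^2$ is $\cC(\mu)-L$. This
polynomial is non-positive at $x_*$, and equals $W_+^2>0$ at $x_+$. Since
$\varpi$ runs from $\omega_c$ to $0$, there is a point $x_0>x_+$ with
$\varpi(x_0)=\mu$. By eqn (\ref{square}) the polynomial is non-positive at
$x_0$, and so it must be concave. Using (\ref{massless}) for $\mu=0$, we
obtain
\begin{equation}
\omega_c>\mu\quad\Longrightarrow\quad\cC(\mu)\le L\,.\label{case2}
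\end{equation}
The inequalities $U_*\le0$ and (\ref{case2}) extend to $a=b=0$ by letting
$a\to0$.

For a non-extremal black hole, growing modes of the reduced equation are now
excluded by (\ref{trivial}) and (\ref{case1}) if $\omega_c\le\mu$. If
$\omega_c>\mu$, they are excluded by (\ref{case2}) and section 4.1.

A real mode cannot be radiating, so it would have $\omega=\omega_c\le\mu$.
This is excluded by (\ref{noreal}) and (\ref{case1}). The argument for real
modes applies equally to extremal black holes.

\subsection{Extremal black holes}

Suppose that an extremal reduced equation has a growing mode of frequency
$\omega_0$. Replace $M$ by $M+\epsilon$ with $\epsilon>0$, keeping all other
parameters fixed, including $\theta_0$ and $L$. This gives a non-extremal
equation that still satisfies (\ref{hyp}). We shall show that the mode
persists, contradicting section 5.2.

Put $\zeta=\im/(\omega_0-\omega_c)$, with $\omega_c$ evaluated at
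$\epsilon=0$. Both $\zeta$ and $-\zeta(\omega_0-\omega_c)^2$ have positive
real part. By eqn (\ref{square}) there are constants $x_1$ and $c>0$ such that
$\Re(-\zeta U)\ge cF$ on $x_+<x\le x_1$, for all small $\epsilon\ge0$ and all
$\omega$ near $\omega_0$. For any solution, the function
$N=\Re(4\zeta D\bar RR')$ then satisfies
\begin{equation}
N'=4D\,(\Re\zeta)\,|R'|^2+\Re(-\zeta U)\,|R|^2\ge cF|R|^2\,.
\end{equation}
The ingoing solution has $N(x_+)=0$, and hence $N>0$ on $(x_+,x_1]$. So its
logarithmic derivative $y_\epsilon(\omega)$ at $x_1$ is holomorphic in
$\omega$ and takes values in a fixed half-plane.

Normalise the ingoing solutions by $|R|^2+|R'|^2=1$ at $x_1$. Any limit of
them as $\epsilon\to0$ solves the extremal equation and has $N\ge0$. It
therefore has $\int_{x_+}^{x_1}F|R|^2dx<\infty$, and so it is the extremal
ingoing solution. Thus $y_\epsilon\to y_0$ pointwise, and locally uniformly by
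Montel's theorem.

It follows that the Wronskians with the outgoing solution converge locally
uniformly. The limit vanishes at $\omega_0$, but not identically, by
(\ref{apriori}). Hurwitz's theorem gives a growing mode for small
$\epsilon>0$, which is the desired contradiction. We have now proved our main
stability result.

\medskip\noindent
{\bf Result 3.} {\it If (\ref{hyp}) holds, then eqn (\ref{wave}) has no modes
with $\Im\omega\ge0$ on the STU black hole, whether it is extremal or not.}

\subsection{Examples, and scalars of BPS mass}

Condition (\ref{hyp}) holds in each of the following cases.
\begin{itemize}
\item {\it The neutral massless scalar}, with $e_i=\lambda_i=0$.
\item {\it The massless scalar on the M2-M2-M2 lift}
$ds^2+\sum_iX_i\,ds^2(T^2_i)$, with arbitrary momenta on the three tori. Here
$e_i=0$ and $\lambda_i\ge0$, and we choose $j$ to minimise $s_j^2$.
\item {\it The massless scalar on the D1-D5-P lift}, with arbitrary momenta on
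$S^1\times T^4$. The circle momentum is $e_3$, and the torus momentum gives
$\lambda_2\ge0$. The other parameters vanish, and we choose $j=2$.
\item {\it A scalar of any charge $e$ and any constant mass $\mu$ in minimal
supergravity.} The boosts are equal and $X_i=1$. We take $e_3=e$ and
$\lambda_3=\mu^2-e^2$, with the other parameters zero.
\end{itemize}

Finally, consider scalars with the BPS mass $\cM=|\sum_ie_iX_i|$ of the
${\cal N}=2$ theory. Since $X_1X_2X_3=1$, these have $\lambda_i=2e_je_k$. If
one charge vanishes, then (\ref{hyp}) holds. If $\delta_1=\delta_2$, then
$A^1=A^2$ and $X_1=X_2$. The charges may then be replaced by
$(0,e_1+e_2,e_3)$, so that Result 3 again applies.

Suppose instead that the three boosts are distinct and the black hole is
non-extremal. Define
\begin{equation}
S_\tau=\sum_ie_i\,e^{2\tau\delta_i}\quad(\tau=-1,0,1)\,,\qquad
\Sigma=\delta_1+\delta_2+\delta_3\,.
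\end{equation}
The $S_\tau$ are linearly independent functions of the charges, by the
Vandermonde determinant. Take $m=n=0$ and $S_0>0$, so that $\mu=S_0$. At
$\omega=\mu$ we find
\begin{align}
\cC(\mu)&=2M\,S_0\,S_{-1}\,,\\
W_+&=2M\sum_ie_i\,e^{-\delta_i}(r_+c_jc_k-r_-s_js_k)
=\alpha_0S_0+\alpha_1S_{-1}-\frac M2(r_++r_-)\,e^{-\Sigma}S_1\,,\nonumber
\end{align}
where $\alpha_0$ and $\alpha_1$ do not depend on the charges, and $r_++r_->0$.

Choose $S_0>0$ and $S_{-1}$ so that $2MS_0S_{-1}>1$. Then choose $S_1$ so
large that $W_+<0$, which means $\omega_c>\mu$. The criterion
(\ref{criterion}) is now satisfied. These conditions are open, and are
preserved when the charges are scaled up, so the charges may be taken to lie
on any given lattice.

For example, take $a=b=0$, $e^{2\delta_i}=(1,2,3)$ and $e_i=(5,-20,16)$. Then
$\mu=1$, $\omega_c=4/3$ and $\cC(\mu)=2M/3$, so there are growing modes
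exactly when $M>3/2$. In summary, we have the following dichotomy.

\medskip\noindent
{\bf Result 4.} {\it A non-extremal STU black hole has no growing modes for
any scalar of BPS mass if and only if two of its boost parameters coincide. In
that case there are no modes with $\Im\omega\ge0$.}

\section{Discussion}

Continuation around the horizons is familiar from monodromy calculations of
quasinormal frequencies and scattering amplitudes \cite{motl,castro}. In
section 3 we used it only to obtain inequalities between fluxes, which is why
no information about $\Lambda$ was needed. The argument is related to the
Fourier-space treatment of Whiting's transformation by Petersen and Vasy
\cite{pv}, and it offers an alternative to the spectral symmetries used in
\cite{casals,gg}. Following growing modes under a deformation until they reach
the real axis is an old strategy \cite{hartle}. The matching near the mass
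threshold is of the kind used by Detweiler \cite{detweiler}, although here the
Bessel function has imaginary order, and the growth of the modes rests on
(\ref{ratio}).

Some cases lie outside our results. A constant Einstein-frame mass is not of
the form (\ref{wave}) for general unequal boosts. We have not treated the
infinite-boost limits, such as the supersymmetric black hole. For scalars that
violate (\ref{hyp}), we have not classified the growing modes in
non-superradiant sectors or on extremal black holes. Section 3 also relies on
there being no finite singular points other than $x_\pm$, so it does not apply
as it stands in higher dimensions.

\section{Conclusion}

Scalar mode stability on five-dimensional STU black holes extends well beyond
the growing modes of the neutral massless field. It holds on the real axis, at
extremality, for all Kaluza-Klein momenta on the D1-D5-P and M2-M2-M2 lifts,
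and for every charge and mass in minimal supergravity. It can fail for scalars
carrying all three charges, and eqn (\ref{criterion}) gives the exact
condition for this in superradiant sectors. In particular, every non-extremal
black hole with three distinct boosts is unstable to some test scalar of BPS
mass. Our results concern test fields, and make no claim about the coupled
perturbations of the supergravity fields themselves.

\appendix

\section{Separation of the Charged Wave Equation}

In terms of the quantities defined in section 2, we have
\begin{equation}
P=-(\omega-\varphi)(dt+{\cal A})+\hat P\,,\qquad
\hat P=m\,d\phi+n\,d\psi+\frac{p_0}{z-2M}\,\nu_1-\frac{q_0}{z}\,\nu_2\,.
\end{equation}
This uses $z-2M+2Mc_i^2=z+2Ms_i^2=h_i$.

Let $G=\sin^2\theta\,d\phi^2+\cos^2\theta\,d\psi^2$ and
$H={\rm diag}(z-2M,-z)$. The azimuthal part of the bracket in eqn
(\ref{metric}) is $\hat G=G+(H^{-1})_{\alpha\beta}\,\nu_\alpha\nu_\beta$, and
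one checks that $H_{\alpha\beta}+G^{-1}(\nu_\alpha,\nu_\beta)=K_{\alpha\beta}$.
The formulae for the determinant and inverse of a rank-two modification give
$\det\hat G=\det G\,\det K/\det H$, and
\begin{equation}
\hat G^{-1}(\xi,\xi)=G^{-1}(\xi,\xi)-\eta^TK^{-1}\eta\,,\qquad
\eta_\alpha=G^{-1}(\nu_\alpha,\xi)\,.
\end{equation}
The first formula yields $\sqrt{-g}=\frac12Z\sin\theta\cos\theta$. For
$\xi=\hat P$ we have $\eta=KH^{-1}(p_0,q_0)^T-(p,q)^T$, and so
\begin{equation}
\hat G^{-1}(\hat P,\hat P)=\frac{m^2}{\sin^2\theta}+\frac{n^2}{\cos^2\theta}
+\frac{p_0^2}{z-2M}-\frac{q_0^2}{z}-\frac ED\,.
\end{equation}
Consequently
\begin{equation}
-Z\big[g^{\mu\nu}P_\mu P_\nu+\cM^2\big]=\frac ED-\frac{m^2}{\sin^2\theta}
-\frac{n^2}{\cos^2\theta}+Q(z)\,,
\end{equation}
where $Q(z)$ is the right-hand side of eqn (\ref{ident}).

Since $Z\cM^2=\sum_i(e_i^2h_jh_k/h_i+\lambda_ih_i)$, the function $Q$ is
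rational. For generic boosts it has at most simple poles, located at $z=2M$,
$z=0$ and $h_i=0$. The first term of $Q$ has residue $p_0^2$ at $z=2M$ and
residue $-q_0^2$ at $z=0$. At $h_i=0$, where $z(z-2M)=4M^2s_i^2c_i^2$, it has
residue $e_i^2h_jh_k$. All three kinds of pole are therefore cancelled by the
remaining terms, and $Q$ is a polynomial.

Expanding at large $z$ gives $Q=k^2z+\cC(\omega)$, with $\cC$ as in eqn
(\ref{Cdef}). This extends to all boosts by continuity, and proves eqn
(\ref{ident}). Multiplying eqn (\ref{wave}) by $Z$ now gives
\begin{equation}
4\partial_x(D\,\partial_x\Psi)+\Delta_{S^3}\Psi
+\Big[\frac ED+k^2z+\cC(\omega)\Big]\Psi=0\,,
\end{equation}
which separates into eqns (\ref{ang}) and (\ref{rad}).

\end{document}
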